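\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
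\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[The Variational Principle for correspondences]{The Variational Principle for correspondences: counterexamples and the one-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Li, and Zhang conjectured a Variational Principle that expresses the topological pressure of a correspondence through stationary Markov chains, and proved it for forward expansive correspondences. We show that it is false for general correspondences. For a finite family of affine maps of the $2$-torus whose linear parts are positive unimodular matrices, it holds for the zero potential if and only if the matrices commute. Finite memory does not repair it: there is a correspondence of infinite topological entropy on which all Markov chains of all finite orders have entropy below a prescribed positive number.

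In the positive direction, we replace forward expansiveness by a weaker countability condition. We also prove the Variational Principle, with no expansion hypothesis, for every holomorphic or anti-holomorphic correspondence on a compact Riemann surface and every continuous potential. The analogous statement in complex dimension two is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,d)$ be a compact metric space. A \emph{correspondence} $T$ on $X$ assigns a non-empty closed set $T(x)\subseteq X$ to each point $x$, in such a way that the graph $\cO_2(T)=\{(x,y):y\in T(x)\}$ is closed. Invariant measures of correspondences were studied by Miller and Akin \cite{MA99}, and topological entropy by Kelly and Tennant \cite{KT17}.

Li, Li, and Zhang \cite{LLZ23} defined the topological pressure $P(T,\phi)$ of a continuous potential $\phi\colon\cO_2(T)\to\R$, and the entropy $h_\mu(\cQ)$ of a transition probability kernel $\cQ$ with an invariant measure $\mu$. Their conjectured \emph{Variational Principle} is the identity
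\begin{equation}\label{e:VP}
P(T,\phi)=\sup_{\cQ,\,\mu}\biggl\{h_\mu(\cQ)+\int_X\!\int_{T(x)}\phi(x,y)\diff\cQ_x(y)\diff\mu(x)\biggr\},
\end{equation}
where $\cQ_x(T(x))=1$ for all $x$ and $\mu\cQ=\mu$. A pair attaining the supremum is an \emph{equilibrium state}. They left open for which $T$ and $\phi$ the identity holds, and reported that they knew of no counterexample. They proved the inequality $\geq$ in general \cite[Theorem~D]{LLZ23}. Their main theorem \cite[Theorem~A]{LLZ23} gives equality and an equilibrium state when $T$ is \emph{forward expansive}, that is, when any two distinct forward orbits are at some time a definite distance apart. They also obtained \eqref{e:VP} for the Lee--Lyubich--Makarov--Mukherjee anti-holomorphic correspondences, and for certain hyperbolic correspondences $z^{q/p}+c$ on their Julia sets \cite[Theorems~E--G]{LLZ23}.

Several works have followed. Wang \cite{Wan25} proved an abstract variational principle for all correspondences, in which $h_\mu(\cQ)$ is replaced by a different entropy function. Zhang and Zhu \cite{ZZ25} described equilibrium states for certain correspondences satisfying the hypotheses of \cite{LLZ23}. Tang, Yang, and Li \cite{TYL26} developed a nonlinear theory under forward expansiveness. For holomorphic correspondences on the sphere, Gopinathan and Sridharan \cite{GS26} gave a variational principle whose entropy comes from arbitrary shift-invariant measures on a space of labelled orbits. To our knowledge, it has remained open whether \eqref{e:VP} holds for all correspondences, and whether it holds for all holomorphic correspondences on the sphere. We answer the first question negatively and the second positively.

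\subsection*{Statement of main results}

The supremum in \eqref{e:VP} runs over stationary Markov chains of order one whose paths are orbits of $T$. We denote it by $P_1(T,\phi)$, and write $P_k(T,\phi)$ for the same supremum over chains of order $k$ (see Section~\ref{s:notation}). The topological entropy is $h(T)=P(T,0)$.

\subsubsection*{Failure of the Variational Principle}

Let $\T^2=\R^2/\Z^2$. A matrix in $\GL_2(\Z)$ acts on $(\T^2)^s$ by acting on each factor.

\begin{thmx}\label{t:torus}
Let $s\in\{1,2\}$, and let $f_i(x)=A_ix+b_i$, $i\in I$, be finitely many distinct affine maps of $(\T^2)^s$, where each $A_i\in\GL_2(\Z)$ has positive entries. Set $T(x)=\{f_i(x):i\in I\}$. Then the following statements are true:
\begin{enumerate}
\item[(i)] $h(T)=\log\Lambda$, where $\Lambda$ is the spectral radius of $\sum_{i\in I}A_i^{\otimes s}$.
\item[(ii)] $P_1(T,0)=h(T)$ if and only if the matrices $A_i$ commute pairwise.
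\end{enumerate}
\end{thmx}

For $s=2$ the maps $f_i$ are holomorphic automorphisms of the abelian surface $(\C/\Z[\sqrt{-1}])^2$. For $s=1$ the theorem yields a counterexample that is continuous, open, and expansive in two-sided time, and has the specification property (Corollary~\ref{c:expansive}). So the word ``forward'' cannot be removed from the main theorem of \cite{LLZ23}. We also give a short proof of an explicit gap (Proposition~\ref{p:shear}): on $\T^2$,
\begin{equation}\label{e:shear}
T(x,y)=\{(x+4y,\,y),\ (x,\,y+4x)\}\quad\text{satisfies}\quad P_1(T,0)\leq\tfrac12\log 34<\log 6=h(T).
\end{equation}

One may hope to save the conjecture by allowing the chain to remember finitely many steps. This fails too, and the gap can be infinite.

\begin{thmx}\label{t:memory}
For every $\epsilon>0$ there are homeomorphisms $F,G$ of a Cantor set such that the correspondence $T(x)=\{F(x),G(x)\}$ satisfies
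\[
h(T)=+\infty\qquad\text{and}\qquad P_k(T,0)\leq\epsilon\quad\text{for all }k\geq1.
\]
In particular, \eqref{e:VP} fails for this $T$ and every continuous potential.
\end{thmx}

One cannot take $\epsilon=0$, since $P_1(T,0)=0$ always implies $h(T)=0$ (Remark~\ref{r:zero}).

\subsubsection*{Variational Principle and the existence of equilibrium states}

For a two-sided orbit $x=(x_n)_{n\in\Z}$ and $\epsilon>0$, let $W^+_\epsilon(x)$ be the set of forward orbits $(y_n)_{n\geq0}$ with $d(x_n,y_n)\leq\epsilon$ for all $n\geq0$. Let $W^-_\epsilon(x)$ be the set of backward orbits $(y_n)_{n\leq0}$ with $d(x_n,y_n)\leq\epsilon$ for all $n\leq0$.

\begin{thmx}\label{t:countable}
Let $T$ be a correspondence on a compact metric space. Suppose that there is $\epsilon>0$ such that, for each two-sided orbit $x$, at least one of the sets $W^+_\epsilon(x)$ and $W^-_\epsilon(x)$ is countable. Then for every continuous potential, \eqref{e:VP} holds, both sides are finite, and an equilibrium state exists.
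\end{thmx}

Forward expansiveness makes every $W_\epsilon^+(x)$ a single point, so this contains \cite[Theorem~A]{LLZ23}. Here the direction of time may depend on the orbit. For single-valued maps, countable expansiveness is discussed in \cite{MS13}.

\subsubsection*{Holomorphic and anti-holomorphic correspondences}

For a Riemann surface $\Sigma$, let $\overline\Sigma$ be the same surface with the conjugate complex structure.

\begin{thmx}\label{t:curves}
Let $T$ be a correspondence on a compact subset $X$ of $\Sigma$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is a compact Riemann surface, and $\cO_2(T)$ lies in a finite union of compact irreducible complex curves, each in $\Sigma\times\Sigma$ or in $\Sigma\times\overline\Sigma$.
\item[(b)] $\Sigma$ is the circle, and $\cO_2(T)$ lies in a finite union of graphs of homeomorphisms of $\Sigma$.
\end{enumerate}
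Then \eqref{e:VP} holds for every continuous potential.
\end{thmx}

Case (a) includes \cite[Theorem~E]{LLZ23}, the correspondences $z^{q/p}+c$ for all $c$, and every finite family of non-constant rational maps. Case (b) includes every finite family of continuous piecewise strictly monotone interval maps. By Theorem~\ref{t:torus}, neither case extends to dimension two. Equilibrium states need not exist under these hypotheses (Remark~\ref{r:noeq}). We do not give a necessary and sufficient condition for \eqref{e:VP} among all correspondences.

\subsection*{Strategies of this article}

As in \cite{LLZ23}, the problem is to compare a shift-invariant measure on the orbit space with Markov measures. The Markov measure with the same two-coordinate distribution has entropy at least as large as the conditional entropies of the next point and of the previous point, given the present one. These are relatives of Ruelle's folding entropy \cite{Ru96}. For Theorems~\ref{t:countable} and~\ref{t:curves} we show that the larger of the two bounds the entropy of the original ergodic measure. In the holomorphic case we insert weights into Gromov's volume argument \cite{Gro03}, which Dinh and Sibony \cite{DS08} extended to correspondences. This avoids any integrability condition at the singular points.

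Theorem~\ref{t:torus} rests on a conflict between the two directions of time. If a Markov chain has nearly maximal entropy, its present position must predict the next map as well as the whole past does. It must also leave the previous maps as uncertain as the whole future does. For non-commuting matrices these demands are incompatible. The obstruction is akin to the gap between mutual information and Wyner's common information \cite{Wy75}. We use Ruelle's proof of his entropy inequality \cite{Ru78} and the Gibbs measures for matrix products of Feng and Lau \cite{FL02}. For commuting generators, formulas of the kind in Theorem~\ref{t:torus}~(i) are known; see \cite{Zh17}.

For Theorem~\ref{t:memory} we let two reflections act on a strictly ergodic subshift, built by Grillenberger's method \cite{Gri73}. An orbit gains large entropy only by travelling steadily in one direction. We insert arbitrarily long waiting periods, during which a chain of finite order forgets its direction, and unique ergodicity prevents it from recovering the direction from its position.

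\subsection*{Structures}

Section~\ref{s:notation} fixes notation and states the results we take from \cite{LLZ23}. Sections~\ref{s:torus} and~\ref{s:memory} contain the counterexamples. Section~\ref{s:countable} gives a criterion for \eqref{e:VP} and proves Theorem~\ref{t:countable}. Section~\ref{s:curves} proves Theorem~\ref{t:curves}.

\section{Notation}\label{s:notation}

An \emph{orbit} is a sequence $(x_n)$, indexed by an interval of $\Z$, with $x_{n+1}\in T(x_n)$. Let $\cO_\Z(T)$ be the compact space of two-sided orbits, $\sigma$ the left shift on it, and $\cM(T)$ the set of $\sigma$-invariant Borel probability measures. Given $\nu\in\cM(T)$, the coordinates form a stationary process $(\xi_n)_{n\in\Z}$. We write $\PP$, $\E$, and $H$ for probability, expectation, and Shannon entropy, and $h_\nu$ for the entropy of $\sigma$. For a sequence $(U_n)$, write $U_m^n=(U_m,\dots,U_n)$.

If $\cA$ is a finite Borel partition of $X$, then $\cA_n$ is the element containing $\xi_n$, and
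\[
h_\nu(\cA)=\lim_{n\to\infty}\frac1nH\bigl(\cA_0^{n-1}\bigr)=H(\cA_{-1}\mid\cA_0^\infty).
\]
We have $h_\nu(\cA)\to h_\nu$ as the mesh of $\cA$ tends to $0$. See \cite{Wal82} for entropy theory and \cite{CT06} for the inequalities of Fano and Pinsker.

\begin{definition}
A measure $\nu\in\cM(T)$ is \emph{Markov of order $k$} if $\xi_{-\infty}^{-1}$ and $\xi_k^\infty$ are conditionally independent given $\xi_0^{k-1}$. We let $P_k(T,\phi)$ be the supremum of $h_\nu+\E\phi(\xi_0,\xi_1)$ over these measures.
\end{definition}

Invariant measures on one-sided orbits extend uniquely to two-sided orbits, with the same entropy. We may therefore state the facts that we need as follows.
\begin{enumerate}
\item[(F1)] $P(T,\phi)=\sup_{\nu\in\cM(T)}\{h_\nu+\E\phi(\xi_0,\xi_1)\}$, and the supremum may be restricted to ergodic measures. This is \cite[Theorem~4.9]{LLZ23} combined with the classical Variational Principle.
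\item[(F2)] $h_\mu(\cQ)$ is the entropy of the stationary Markov measure defined by $(\mu,\cQ)$ \cite[Theorem~5.15]{LLZ23}.
\item[(F3)] For each $\nu\in\cM(T)$ there is a pair $(\mu,\cQ)$ as in \eqref{e:VP} whose Markov measure $\widehat\nu$ gives $(\xi_0,\xi_1)$ the same law as $\nu$ does \cite[Lemma~6.17]{LLZ23}.
\end{enumerate}
In particular, $P_1(T,\phi)$ is the right-hand side of \eqref{e:VP}, and $P_k(T,\phi)\leq P(T,\phi)$.

We write $\norm{A}$ for the Euclidean operator norm of a matrix and $\spr(A)$ for its spectral radius.

\section{Affine correspondences on tori}\label{s:torus}

Throughout this section, $X=(\T^2)^s$ and $T(x)=\{f_i(x):i\in I\}$, where the maps $f_i(x)=A_ix+b_i$ are distinct. Until Subsection~\ref{ss:proofA} we assume only that the $A_i\in\GL_2(\Z)$ have non-negative entries and that $M=\sum_iA_i^{\otimes s}$ has positive entries. Put $\Lambda=\spr(M)$. For a word $w=w_1\cdots w_n$, put $A_w=A_{w_1}\cdots A_{w_n}$.

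Order $I$, and let the \emph{letter} $a_n$ be the first $i$ with $\xi_{n+1}=f_i(\xi_n)$. It is a Borel function of $(\xi_n,\xi_{n+1})$. For $\nu\in\cM(T)$, set
\[
B_n=A_{a_{n-1}}\cdots A_{a_0},\qquad \chi=\lim_{n\to\infty}\frac sn\,\E\log\norm{B_n}=\inf_n\frac sn\,\E\log\norm{B_n}.
\]

\subsection{Entropy estimates}

\begin{lemma}\label{l:ruelle}
For all $\nu\in\cM(T)$ and $n\geq1$,
\[
n(h_\nu-\chi)\leq\min\bigl\{H\bigl(a_0^{n-1}\mid\xi_0\bigr),\ H\bigl(a_{-n}^{-1}\mid\xi_0\bigr)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\cD$ be a partition of $X$ into dyadic cubes. An affine map with linear part $B\in\GL_2(\Z)$ sends a square of side $t$ to a parallelogram of area $t^2$ with sides at most $t\norm{B}$. Hence the image of an element of $\cD$ meets at most $C\norm{B}^s$ elements of $\cD$, where $C$ is an absolute constant. For $N\geq1$, the entropy of $\sigma^N$ with respect to the partition $(a_0^{N-1},\cD_N)$ is therefore at most
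\[
H\bigl(a_0^{N-1},\cD_N\mid\cD_0\bigr)\leq H\bigl(a_0^{N-1}\mid\cD_0\bigr)+\log C+s\,\E\log\norm{B_N}.
\]
As $\cD$ is refined, these partitions and their $\sigma^N$-translates generate the Borel $\sigma$-algebra. Thus
\[
Nh_\nu\leq H\bigl(a_0^{N-1}\mid\xi_0\bigr)+\log C+s\,\E\log\norm{B_N}.
\]
Take $N=kn$. Since $\xi_{jn}$ is determined by $\xi_0$ and $a_0^{jn-1}$, the chain rule gives $H(a_0^{N-1}\mid\xi_0)\leq kH(a_0^{n-1}\mid\xi_0)$. Divide by $k$ and let $k\to\infty$ to get the first bound. The second follows by applying the same argument to $\sigma^{-1}$ and the maps $f_i^{-1}$, because $\norm{B^{-1}}=\norm{B}$ for $B\in\GL_2(\Z)$.
\end{proof}

Choose positive vectors $u,v$ with $M^{\top}u=\Lambda u$, $Mv=\Lambda v$, and $\langle u,v\rangle=1$. For non-negative matrices $B$, the number $\langle u,B^{\otimes s}v\rangle$ is comparable to $\norm{B}^s$. The formula
\[
\rho[i_0,\dots,i_{n-1}]=\Lambda^{-n}\bigl\langle u,(A_{i_{n-1}}\cdots A_{i_0})^{\otimes s}v\bigr\rangle
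\]
defines a stationary probability measure $\rho$ on $I^\Z$. Choose $(i_n)$ according to $\rho$, choose $\xi_0$ independently according to Haar measure, and put $\xi_{n+1}=f_{i_n}(\xi_n)$ for $n\in\Z$. Since the $f_i$ preserve Haar measure, this defines a measure $\nu_*\in\cM(T)$.

\begin{lemma}\label{l:top}
$h(T)=h_{\nu_*}=\log\Lambda$.
\end{lemma}

\begin{proof}
For any $\nu$, Lemma~\ref{l:ruelle} and Jensen's inequality give
\[
nh_\nu\leq H\bigl(a_0^{n-1}\bigr)+\E\log\norm{B_n}^s\leq\log\sum_{w\in I^n}\norm{A_w}^s\leq n\log\Lambda+O(1).
\]
So $h(T)\leq\log\Lambda$ by (F1).

Two distinct affine maps agree only on a Haar-null set, so $a_n=i_n$ almost surely for $\nu_*$. Fix a sufficiently fine dyadic partition $\cD$. If two orbits have the same $(a_0^{n-1},\cD_0^n)$, then the small lifts $z_t$ of their differences satisfy $z_{t+1}=A_{a_t}z_t$ for $0\leq t<n$. In each factor $\T^2$, the initial difference thus lies in $\{z\in\R^2:|z|\leq1,\ |B_nz|\leq1\}$, a set of area at most $4/\norm{B_n}$. The $\rho$-measure of the corresponding word is $O(\Lambda^{-n}\norm{B_n}^s)$. Hence every element of the partition $(a_0^{n-1},\cD_0^n)$ has $\nu_*$-measure $O(\Lambda^{-n})$, and $h_{\nu_*}\geq\log\Lambda$.
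\end{proof}

\subsection{An explicit gap}

\begin{prop}\label{p:shear}
The correspondence in \eqref{e:shear} satisfies $h(T)=\log6$ and $P_1(T,0)\leq\frac12\log34$.
\end{prop}

\begin{proof}
Here $s=1$, $A_1=\bigl(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\bigr)$, and $A_2=A_1^\top$. So $\Lambda=6$, and Lemma~\ref{l:top} gives $h(T)$.

Follow the vector $(1,1)$ under successive matrices, using the maximum norm. After an application of $A_1$, the vector $(x,y)$ satisfies $x\geq4y\geq0$. Applying $A_1$ next multiplies its norm by at most $2$, and applying $A_2$ multiplies it by at most $17/4$. The same holds with the indices exchanged. Therefore
\[
\chi\leq\log2+\beta\,\PP(a_{-1}\neq a_0),\qquad\text{where }\beta=\log(17/8)<1.
\]
Let $\nu$ be Markov of order one. Put $p=\PP(a_{-1}=1\mid\xi_0)-\frac12$ and $q=\PP(a_0=1\mid\xi_0)-\frac12$. The letters $a_{-1}$ and $a_0$ are conditionally independent given $\xi_0$, so
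\[
\PP(a_{-1}\neq a_0)=\tfrac12-2\,\E(pq)\leq\tfrac12+\E(p^2+q^2).
\]
The entropy of the vector $(\frac12+t,\frac12-t)$ is at most $\log2-2t^2$. Averaging the two bounds of Lemma~\ref{l:ruelle} for $n=1$, we obtain
\[
h_\nu\leq\chi+\log2-\E(p^2+q^2)\leq2\log2+\tfrac12\beta=\tfrac12\log34.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:torus}}\label{ss:proofA}

Now all entries of the $A_i$ are positive. Statement (i) is Lemma~\ref{l:top}.

If the $A_i$ commute, they share a positive eigenvector $z$, and we may take $v=z^{\otimes s}$. Then $\rho$ is the Bernoulli measure with weights $\spr(A_i)^s/\Lambda$. So $\nu_*$ is Markov of order one, and $P_1(T,0)=h(T)$.

Suppose from now on that the $A_i$ do not all commute.

\smallskip
\emph{Step 1. Two families of probability vectors.} Let $J$ be the compact interval of directions in the closed positive quadrant. Positive matrices map $J$ into its interior and contract the Hilbert metric. So the diameters of $A_wJ$ and $A_w^\top J$ tend to $0$ uniformly as the length of $w$ grows. For $z\in J$ and $w\in I^n$, put
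\[
\pi(w\mid z)=\frac{\langle u,(A_wz)^{\otimes s}\rangle}{\Lambda^n\langle u,z^{\otimes s}\rangle},\qquad
\pi^*(w\mid z)=\frac{\langle v,(A_w^\top z)^{\otimes s}\rangle}{\Lambda^n\langle v,z^{\otimes s}\rangle}.
\]
Both are continuous in $z$ and sum to $1$ over $w\in I^n$. Each is a product of $n$ one-letter terms, so both are at least $c^n$ for a constant $c>0$.

Define random directions $V$ and $V^*$ and a random word $W$ by
\[
\{V\}=\bigcap_{t\geq1}A_{a_{-1}}\cdots A_{a_{-t}}J,\qquad
\{V^*\}=\bigcap_{t\geq0}A_{a_0}^\top\cdots A_{a_t}^\top J,\qquad
W=a_{-1}a_{-2}\cdots a_{-n}.
\]
Then $V\in A_WJ$. Since $V\circ\sigma=A_{a_0}V$, and $V$ stays in a compact subset of the interior of $J$, telescoping gives
\[
\sum_{t=0}^{N-1}\log\pi(a_t\mid V\circ\sigma^t)=s\log\norm{B_N}-N\log\Lambda+O(1).
\]
The same argument applies to $\pi^*$, using $V^*\circ\sigma^{-1}=A_{a_{-1}}^\top V^*$. Taking expectations and using stationarity, we find for every $\nu\in\cM(T)$ and $n\geq 1$ that
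\begin{equation}\label{e:exact}
\E\log\pi(a_0\mid V)=\chi-\log\Lambda,\qquad \E\log\pi^*(W\mid V^*)=n(\chi-\log\Lambda).
\end{equation}

\smallskip
\emph{Step 2. There are $i\in I$, $\gamma>0$, and words $w,w'$ of a common length $n$ such that}
\begin{equation}\label{e:separate}
|\pi(i\mid z)-\pi(i\mid z')|\geq\gamma\qquad\text{for all }z\in A_wJ,\ z'\in A_{w'}J.
\end{equation}
Let $z_w\in J$ be the Perron direction of $A_w$. It suffices to show that some $\pi(i\mid\cdot)$ is not constant on the set of all $z_w$. Indeed, we may then take high powers, of equal length, of two words at which its values differ.

Suppose that all these functions are constant on that set. For $w\in I^n$ we have $\pi(w\mid z_w)=\spr(A_w)^s/\Lambda^n$. The one-letter factors of $\pi(w\mid z_w)$ are evaluated at Perron directions of cyclic permutations of $w$. It follows that $\spr(A_w)=\prod_t\spr(A_{w_t})$ for every $w$.

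Write $\lim_k A_i^k/\spr(A_i)^k=v_iu_i^\top$, where $u_i,v_i$ are Perron eigenvectors with $\langle u_i,v_i\rangle=1$. Applying the last identity to $A_i^kA_j^k$ and letting $k\to\infty$ gives $\langle u_i,v_j\rangle\langle u_j,v_i\rangle=1$. This says that
\[
\det(u_i,u_j)\det(v_i,v_j)=0.
\]
So $A_i$ and $A_j$, or their transposes, share an eigendirection. This direction is a quadratic irrational, because $\spr(A_i)>1$ and $\det A_i=\pm1$. Its Galois conjugate is a second common eigendirection. Hence $A_i$ and $A_j$ commute for all $i,j$, a contradiction.

\smallskip
\emph{Step 3. The gap.} Fix $i,\gamma,w,w',n$ as in Step~2. Let $\nu$ be Markov of order one, and put $\delta=\log\Lambda-h_\nu\geq0$. Let $q$ and $p$ be the conditional laws of $a_0$ and of $W$, respectively, given $\xi_0$. By the Markov property, $q$ is also the conditional law of $a_0$ given $(\xi_0,V)$, and $p$ is that of $W$ given $(\xi_0,V^*)$. Write $\KL$ for relative entropy. By \eqref{e:exact} and Lemma~\ref{l:ruelle},
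\begin{align*}
\E\KL\bigl(q\,\|\,\pi(\cdot\mid V)\bigr)&=-H(a_0\mid\xi_0)-\chi+\log\Lambda\leq\delta,\\
\E\KL\bigl(p\,\|\,\pi^*(\cdot\mid V^*)\bigr)&=-H(W\mid\xi_0)-n\chi+n\log\Lambda\leq n\delta.
\end{align*}
Pinsker's inequality and the bound $\pi^*\geq c^n$ now give
\[
\E\,|q(i)-\pi(i\mid V)|\leq\sqrt\delta,\qquad \E\min\{p(w),p(w')\}\geq c^n-2\sqrt{n\delta}.
\]
The number $q(i)$ depends only on $\xi_0$. By \eqref{e:separate}, it is at distance at least $\gamma/2$ from one of the two sets $\pi(i\mid A_wJ)$ and $\pi(i\mid A_{w'}J)$. Since $V\in A_WJ$,
\[
\E\bigl(|q(i)-\pi(i\mid V)|\bigm|\xi_0\bigr)\geq\frac\gamma2\min\{p(w),p(w')\}.
\]
Combining these estimates, we get $\sqrt\delta\geq\gamma c^n/(2+2\gamma\sqrt n)$. This positive bound does not depend on $\nu$, so $P_1(T,0)<h(T)$. \qed

\medskip
Call $T$ \emph{expansive} if, for some $\epsilon>0$, any two elements of $\cO_\Z(T)$ that are $\epsilon$-close at all times are equal.

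\begin{cor}\label{c:expansive}
On $\T^2$, let
\[
f_1(x,y)=(2x+y,\ x+y),\qquad f_2(x,y)=\bigl(3x+y,\ 2x+y+\tfrac12\bigr).
\]
The correspondence $T=\{f_1,f_2\}$ is continuous, open, and expansive, and has the specification property of \cite[Definition~7.1]{LLZ23}. It satisfies $P_1(T,0)<h(T)$.
\end{cor}

\begin{proof}
The linear parts do not commute, so Theorem~\ref{t:torus} gives the inequality. Continuity and openness hold because $f_1$ and $f_2$ are homeomorphisms.

The difference $f_2-f_1=(x,x+\frac12)$ never vanishes. Hence two sufficiently close two-sided orbits have the same letters, and their difference lifts to a bounded sequence in $\R^2$ with $z_{n+1}=A_{a_n}z_n$. Each $A_i$ preserves the cone $\{xy\geq0\}$ and at least doubles the $\ell^1$-norm on it. Each $A_i^{-1}$ does the same on $\{xy\leq0\}$. So $z_0=0$, and $T$ is expansive.

These cones also give, along any sequence of letters, an invariant splitting into an expanded and a contracted line, with angle bounded below. Decomposing errors along this splitting and summing geometric series shows that every $\delta$-pseudo-orbit with prescribed letters is $C\delta$-close to an orbit, for a uniform constant $C$. The map $f_1$ is topologically mixing. So there is $N=N(\delta)$ such that any two points are joined by $\delta$-pseudo-orbits of $f_1$ of every length exceeding $N$. Joining the given orbit segments in this way and shadowing the result proves the specification property.
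\end{proof}

\section{Markov chains with finite memory}\label{s:memory}

\subsection{A reversible subshift}

\begin{lemma}\label{l:subshift}
For each $K\geq8$ there is an infinite, minimal, uniquely ergodic subshift $(Y,S)$ on $K$ symbols that is invariant under reversal of sequences and has entropy at least $\log K-2$.
\end{lemma}

\begin{proof}
We use the permutation construction of \cite{Gri73}. Let $W_0$ be the alphabet. Let $W_{j+1}$ consist of all concatenations of the words of $W_j$, each used exactly once, in any order. Let $Y$ consist of the two-sided sequences all of whose finite blocks occur in words of $\bigcup_jW_j$. By induction, each $W_j$ is invariant under reversal, and hence so is $Y$.

Let $N_j=\#W_j$, and let $L_j\geq2^j$ be the length of the words in $W_j$. Every word of $W_{j+1}$ contains each word of $W_j$, so $Y$ is minimal. In any long concatenation of words of $W_{j+1}$, the frequency of a given block of length $r$ is within $r/L_j$ of a number depending only on the block and $j$. So $Y$ is uniquely ergodic. Finally, $N_{j+1}=N_j!\geq(N_j/e)^{N_j}$ and $L_{j+1}=N_jL_j$, which give
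\[
\frac{\log N_{j+1}}{L_{j+1}}\geq\frac{\log N_j}{L_j}-\frac1{L_j}.
\]
Thus the entropy is at least $\log K-\sum_j2^{-j}=\log K-2>0$. In particular, $Y$ is infinite.
\end{proof}

Let $m$ be the invariant probability measure of $Y$; it has no atoms. Define involutions of $Y$ by $(fy)_n=y_{-n}$ and $(gy)_n=y_{1-n}$. Then $fg=S$ and $fSf=S^{-1}$. By unique ergodicity, $f$ and $g$ preserve $m$. Since $S$ has no fixed point, $fy\neq gy$ for all $y$.

Fix an integer $L\geq1$ and a point $y_*\in Y$. Choose decreasing clopen sets $U_r$, $r\geq1$, with intersection $\{y_*\}$ and $m(U_r)\leq2^{-r}$. Let $\overline\N=\{0,1,\dots,\infty\}$. The function $\ell=L+\sum_r\one_{U_r}$ is continuous from $Y$ to $\overline\N$, is infinite only at $y_*$, and satisfies $\int\ell\diff m\leq L+1$. Put
\[
X_K=\bigl\{(y,i,j)\in Y\times\overline\N\times\overline\N:i+j=\ell(y)\bigr\}.
\]
This is a Cantor set. Define homeomorphisms $F,G$ of $X_K$ by
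\begin{gather*}
F(y,i,j)=G(y,i,j)=(y,i+1,j-1)\quad\text{if }j\geq1,\\
F(y,i,0)=(fy,0,\ell(fy)),\qquad G(y,i,0)=(gy,0,\ell(gy)).
\end{gather*}
So an orbit of $T_K=\{F,G\}$ waits at $y$ for $\ell(y)$ steps, and then moves to $fy$ or $gy$.

\subsection{Proof of Theorem~\ref{t:memory}}

\begin{prop}\label{p:block}
We have $h(T_K)\geq\dfrac{\log K-2}{2(L+2)}$, and $P_k(T_K,0)\leq\dfrac{\log2}{L+1}$ for all $k\geq1$.
\end{prop}

\begin{proof}
Let $\nu\in\cM(T_K)$, and let $\Omega$ be the event that $\xi_0$ has the form $(y,0,\ell(y))$. By Poincar\'e recurrence, almost every orbit is either constant at $(y_*,\infty,\infty)$ or visits $\Omega$ infinitely often in both directions of time. If $\nu(\Omega)=0$, then $h_\nu=0$. Otherwise, let $R$ be the first return map to $\Omega$. In the rest of this proof, $\PP$ and $\E$ refer to the normalized restriction of $\nu$ to $\Omega$. The formulas of Abramov \cite{Ab59} and Kac give
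\begin{equation}\label{e:abramov}
h_\nu=\nu(\Omega)\,h_\PP(R),\qquad \nu(\Omega)\leq1/(L+1).
\end{equation}

Let $y^t\in Y$, $t\in\Z$, be the first coordinate at the $t$-th visit to $\Omega$. The process $(y^t)$ determines the orbit. Put $\eta_t=1$ if $y^{t+1}=gy^t$, and $\eta_t=-1$ if $y^{t+1}=fy^t$. Then
\[
y^{t+2}=S^{c_t}y^t,\qquad\text{where }c_t=(\eta_t-\eta_{t+1})/2\in\{-1,0,1\}.
\]

For the lower bound, let $y^0$ have law $m$, let $\eta_0$ be an independent uniform sign, and put $\eta_t=(-1)^t\eta_0$. The resulting process $(y^t)$ is stationary and has entropy $h_m(S)/2$. The tower over it with height $\ell(y^0)+1$ gives a measure in $\cM(T_K)$. The mean height is at most $L+2$, so Abramov's formula and (F1) give the stated bound on $h(T_K)$.

Now let $\nu$ be Markov of order $k$. By \eqref{e:abramov}, it suffices to prove $h_\PP(R)\leq\log2$. The ergodic theorem for $R^2$ gives an almost sure limit
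\[
D=\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}c_{2t}=\lim_{n\to\infty}\frac1n\sum_{t=1}^{n}c_{-2t}.
\]
The sums $\sum_{t<2n}c_t$ telescope, so $D\circ R=-D$.

\smallskip
\emph{Step 1. During a long wait, $D$ is determined by the position.} Almost surely, $D$ is a function of $\xi_0^\infty$, and also a function of $\xi_{-\infty}^0$. These are conditionally independent given $\xi_0^{k-1}$, and $\Omega$ is determined by $\xi_0$. Hence $D$ is almost surely a function of $\xi_0^{k-1}$.

The set $U=\{\ell\geq k\}$ is non-empty and open. When $y^0\in U$, the block $\xi_0^{k-1}$ is determined by $y^0$. So there is a Borel function $\theta\colon U\to\R$ with $D=\theta(y^0)$ almost surely on $\{y^0\in U\}$. By stationarity, almost surely
\begin{equation}\label{e:theta}
\theta(y^t)=(-1)^tD\qquad\text{for all }t\in\Z\text{ with }y^t\in U.
\end{equation}

\smallskip
\emph{Step 2. $D=0$ almost surely.} Define $S$-invariant Borel sets
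\[
Y^\pm=\{y\in Y:\pm\theta(S^ny)>0\text{ for all }n\in\Z\text{ with }S^ny\in U\},\qquad Y_0=Y^+\cap f(Y^-).
\]
By minimality every $S$-orbit meets $U$, so $Y^+\cap Y^-=\emptyset$. Hence $Y_0\cap f(Y_0)=\emptyset$, and $m(Y_0)\leq\frac12$.

Suppose $D>0$. The integer walk with increments $c_{2t}$ tends to $+\infty$ in forward time and to $-\infty$ in backward time, and its steps have size at most one. So the points $y^{2t}$ exhaust the $S$-orbit of $y^0$. Likewise, since $D\circ R<0$, the points $y^{2t+1}$ exhaust the $S$-orbit of $y^1$, which is that of $fy^0$. By \eqref{e:theta}, we have $y^0\in Y_0$ almost surely on $\{D>0\}$.

Define a finite signed measure on $Y$ by
\[
\lambda(A)=\PP\bigl(D>0,\ c_0=1,\ y^0\in A\bigr)-\PP\bigl(D>0,\ c_0=-1,\ S^{-1}y^0\in A\bigr).
\]
It is carried by $Y_0$. The event $\{D>0\}$ is $R^2$-invariant, so for every bounded Borel function $\psi$,
\[
\int(\psi\circ S-\psi)\diff\lambda=\E\bigl(\one_{\{D>0\}}(\psi(y^2)-\psi(y^0))\bigr)=0.
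\]
Thus $\lambda$ is $S$-invariant, and so are its positive and negative parts. Unique ergodicity gives $\lambda=\lambda(Y)\,m$. Since $m(Y_0)<1$, this forces
\[
0=\lambda(Y)=\E\bigl(\one_{\{D>0\}}c_0\bigr)=\E\bigl(\one_{\{D>0\}}D\bigr).
\]
So $\PP(D>0)=0$. As $D\circ R=-D$, we conclude that $D=0$ almost surely.

\smallskip
\emph{Step 3. The entropy bound.} Put $m_n=\max_{j\leq n}\bigl|\sum_{0\leq t<j}c_{2t}\bigr|$. By Step~2 and bounded convergence, $\E m_n=o(n)$. Consider the partition of $\Omega$ by $\eta_0$, $\eta_1$, and the coordinates of $y^0$ in $[-r,r]$. Its name of length $n$ under $R^2$ is determined by $\eta_0^{2n-1}$ and the coordinates of $y^0$ in $[-r-m_n,r+m_n]$. This name therefore has entropy at most
\[
2n\log2+(2r+1+2\,\E m_n)\log K=2n\log2+o(n).
\]
As $r\to\infty$, these partitions generate under $R^2$. Hence $h_\PP(R^2)\leq2\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:memory}]
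Choose $L$ with $(\log2)/(L+1)\leq\epsilon$. Let $X$ be the one-point compactification of the disjoint union of the spaces $X_K$, $K\geq8$. It is a Cantor set, and $F,G$ extend to homeomorphisms fixing the added point. Proposition~\ref{p:block} gives $h(T)=+\infty$. A Markov measure of order $k$ for $T$ is a countable convex combination of such measures for the $T_K$ and the point mass at the added constant orbit. Entropy is countably affine, so $P_k(T,0)\leq\epsilon$. Finally, adding a bounded potential changes each side of \eqref{e:VP} by a bounded amount.
\end{proof}

\section{Variational Principle under countable expansiveness}\label{s:countable}

\subsection{Forward and backward conditional entropies}

For $\nu\in\cM(T)$, put
\[
H^+(\nu)=\sup_\cA H(\cA_1\mid\xi_0),\qquad H^-(\nu)=\sup_\cA H(\cA_{-1}\mid\xi_0),
\]
where $\cA$ ranges over finite Borel partitions of $X$. By monotone convergence, $H^\pm(\nu)$ is the expected Shannon entropy of the conditional law of $\xi_{\pm1}$ given $\xi_0$. Here a law that is not purely atomic has infinite entropy. Both numbers depend only on the law of $(\xi_0,\xi_1)$.

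\begin{lemma}\label{l:markov}
The Markov measure $\widehat\nu$ of {\rm(F3)} satisfies $h_{\widehat\nu}\geq\max\{H^+(\nu),H^-(\nu)\}$.
\end{lemma}

\begin{proof}
For $\widehat\nu$, the Markov property gives
\[
h_{\widehat\nu}(\cA)=H(\cA_{-1}\mid\cA_0^\infty)\geq H(\cA_{-1}\mid\xi_0^\infty)=H(\cA_{-1}\mid\xi_0).
\]
Take the supremum over $\cA$. The bound by $H^+$ follows by reversing time.
\end{proof}

\begin{rem}\label{r:zero}
If $P_1(T,0)=0$, then $H^+(\nu)=0$ for every $\nu\in\cM(T)$. So $\xi_1$ is almost surely a function of $\xi_0$, and $\nu$ is itself Markov of order one. Thus $h(T)=0$.
\end{rem}

\begin{prop}\label{p:criterion}
Suppose that every ergodic $\nu\in\cM(T)$ satisfies
\begin{equation}\label{e:criterion}
h_\nu\leq\max\{H^+(\nu),H^-(\nu)\}.
\end{equation}
Then for every continuous potential $\phi$,
\[
P(T,\phi)=P_1(T,\phi)=\sup_{\nu\in\cM(T)}\bigl\{\max\{H^+(\nu),H^-(\nu)\}+\E\phi(\xi_0,\xi_1)\bigr\}.
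\]
If an ergodic $\nu$ attains the supremum in {\rm(F1)}, then the pair defining $\widehat\nu$ is an equilibrium state.
\end{prop}

\begin{proof}
By (F1) and \eqref{e:criterion}, $P(T,\phi)$ is at most the displayed supremum. By Lemma~\ref{l:markov}, that supremum is at most $P_1(T,\phi)\leq P(T,\phi)$. The last assertion holds because $h_{\widehat\nu}\geq h_\nu$, and $\phi$ has the same integral for the two measures.
\end{proof}

The next two lemmas concern only stationary processes, so their time-reversed forms also hold.

\begin{lemma}\label{l:atomic}
Let $\Xi$ be a random element of a compact metric space whose conditional law given a $\sigma$-algebra $\cG$ is almost surely purely atomic. If $U_n$ is a random variable with at most $C^n$ values, then $H(U_n\mid\cG)\leq H(U_n\mid\Xi)+o(n)$.
\end{lemma}

\begin{proof}
Enumerating the atoms measurably gives a positive integer-valued random variable $N$ such that $\Xi$ is determined by $\cG$ and $N$. For every $m\geq1$,
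\begin{align*}
H(U_n\mid\cG)&\leq\log m+H\bigl(U_n\mid\cG,\min\{N,m\}\bigr)\\
&\leq\log m+\PP(N\geq m)\,n\log C+H(U_n\mid\cG,N).
\end{align*}
The last term is at most $H(U_n\mid\Xi)$, and $\PP(N\geq m)\to0$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{l:recover}
Let $\nu\in\cM(T)$, and let $\cA$ be a finite Borel partition of $X$.
\begin{enumerate}
\item[(i)] If the conditional law of $\xi_0$ given $\cA_0^\infty$ is almost surely purely atomic, then $h_\nu(\cA)\leq H^-(\nu)$.
\item[(ii)] If the conditional law of $\xi_0^\infty$ given $\cA_0^\infty$ is almost surely purely atomic, then $h_\nu=h_\nu(\cA)\leq H^-(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $H^-(\nu)<\infty$. The conditional law of $\xi_{-n}^{-1}$ given $\xi_0$ is then purely atomic, and by the chain rule its expected entropy is at most $nH^-(\nu)$. Lemma~\ref{l:atomic} gives
\[
nh_\nu(\cA)=H\bigl(\cA_{-n}^{-1}\mid\cA_0^\infty\bigr)\leq H\bigl(\cA_{-n}^{-1}\mid\xi_0\bigr)+o(n)\leq nH^-(\nu)+o(n).
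\]

(ii) Let $\cB$ be another finite Borel partition and let $\delta>0$. By Lemma~\ref{l:atomic}, $H(\cB_0^{n-1}\mid\cA_0^\infty)=o(n)$. So there are $n,m$ with $H(\cB_0^{n-1}\mid\cA_0^m)\leq\delta n$. Then $H(\cB_0^{kn-1})\leq H(\cA_0^{kn+m})+\delta kn$ for all $k$, whence $h_\nu(\cB)\leq h_\nu(\cA)+\delta$. Thus $h_\nu=h_\nu(\cA)$, and (i) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:countable}}

Let $\cA$ be a finite Borel partition of mesh at most $\epsilon$, and let $\nu$ be ergodic. Let $E^+$ be the event that $\xi_0^\infty$ is an atom of its conditional law given $\cA_0^\infty$. Define $E^-$ in the same way with $\xi_{-\infty}^0$ and $\cA_{-\infty}^0$. At almost every orbit $x$, these conditional laws are carried by $W^+_\epsilon(x)$ and $W^-_\epsilon(x)$, respectively. By hypothesis one of the two laws is purely atomic, so $\nu(E^+\cup E^-)=1$.

On $E^+$, the sequence $\xi_1^\infty$ is an atom of its conditional law given $\cA_0^\infty$. Since $\cA_0$ takes finitely many values, it is almost surely also an atom of its conditional law given $\cA_1^\infty$. Thus $E^+\subseteq\sigma^{-1}E^+$ up to a null set, and likewise $E^-\subseteq\sigma E^-$. By ergodicity, one of $E^+$ and $E^-$ has full measure. Lemma~\ref{l:recover}~(ii) or its time-reversed form now gives both \eqref{e:criterion} and $h_\nu=h_\nu(\cA)$. So \eqref{e:VP} holds by Proposition~\ref{p:criterion}.

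By ergodic decomposition, $h_\nu=h_\nu(\cA)\leq\log\#\cA$ for every $\nu\in\cM(T)$. In particular, the pressure is finite. Given $\nu_0\in\cM(T)$, we can choose $\cA$ so that the boundaries of its elements are null for the law of $\xi_0$ under $\nu_0$. Then $h_\nu=\inf_n\frac1nH(\cA_0^{n-1})$ is upper semicontinuous at $\nu_0$. Hence the supremum in (F1) is attained, and by ergodic decomposition it is attained at an ergodic measure. Proposition~\ref{p:criterion} provides an equilibrium state. \qed

\section{Variational Principle in dimension one}\label{s:curves}

Let $T$ be as in Theorem~\ref{t:curves}. Fix an ergodic $\nu\in\cM(T)$, and let $\mu$ be the law of $\xi_0$. By Proposition~\ref{p:criterion}, it suffices to prove $h_\nu\leq b$, where $b=\max\{H^+(\nu),H^-(\nu)\}$. We may assume $b<\infty$.

Suppose first that $\mu$ has an atom. The conditional law of $\xi_{-1}$ given $\xi_0$ is purely atomic. So, almost surely, $\xi_{-1}$ is an atom of $\mu$ whenever $\xi_0$ is. By ergodicity, $\mu$ is purely atomic. Lemma~\ref{l:recover}~(i) then applies to every partition and gives $h_\nu\leq b$. For the rest of the proof we assume that $\mu$ has no atoms.

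\subsection{Weights on chains}

Curves of the form $\{x\}\times\Sigma$ or $\Sigma\times\{x\}$ have probability zero, and we discard them. Let $C_1,\dots,C_r$ be the remaining curves or graphs, let $\Gamma$ be their disjoint union, and let $\alpha,\beta\colon\Gamma\to\Sigma$ be the two coordinate projections. The fibres of $\alpha$ and $\beta$ have at most $D$ points, for some $D$. There is a finite set $Z\subseteq\Sigma$ over whose complement both maps are coverings, and in case (a) are locally biholomorphic or anti-biholomorphic.

Let $e_n\in\Gamma$ be the point $(\xi_n,\xi_{n+1})$ in the first curve that contains it. Then $e_n$ and $(\xi_n,\xi_{n+1})$ determine each other.

\begin{lemma}\label{l:weights}
For each $\delta>0$ there are continuous functions $p^+,p^-\colon\Gamma\to(0,1]$ such that $-\E\log p^\pm(e_0)\leq b+\delta$ and, for all $x\in\Sigma$,
\[
\sum_{\alpha(e)=x}p^+(e)\leq1,\qquad\sum_{\beta(e)=x}p^-(e)\leq1.
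\]
\end{lemma}

\begin{proof}
We construct $p^+$; the construction of $p^-$ is symmetric. Consider the finite measure $\widetilde\mu=\int\sum_{\alpha(e)=x}\delta_e\diff\mu(x)$ on $\Gamma$. The law of $e_0$ is $q\widetilde\mu$, where $q(e)$ is the conditional probability of $e_0=e$ given $\xi_0=\alpha(e)$. We have $-\E\log q(e_0)=H^+(\nu)$.

Choose continuous functions $q_k\colon\Gamma\to(0,1]$ converging to $q$ almost everywhere for $\widetilde\mu$. The functions $s_k(x)=\sum_{\alpha(e)=x}q_k(e)$ are continuous and positive on $\Sigma\smallsetminus Z$, and converge to $1$ almost everywhere for $\mu$. Choose continuous functions $\theta_k\colon\Sigma\to[0,1]$ that vanish near $Z$ and converge to $1$ on $\Sigma\smallsetminus Z$. For $0<t<1$, put
\[
p_k(e)=(1-t)\,\theta_k(\alpha(e))\,\frac{q_k(e)}{s_k(\alpha(e))}+\frac tD.
\]
This function is continuous, is at least $t/D$, and has sum at most $1$ over each fibre of $\alpha$. Since $\mu(Z)=0$, bounded convergence gives
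\[
\lim_{k\to\infty}-\E\log p_k(e_0)=-\E\log\bigl((1-t)q(e_0)+t/D\bigr)\leq H^+(\nu)-\log(1-t).
\]
Take $t$ small and then $k$ large.
\end{proof}

A \emph{chain} of length $n$ is a sequence $\mathbf c=(c_0,\dots,c_{n-1})\in\Gamma^n$ with $\beta(c_j)=\alpha(c_{j+1})$ for $0\leq j<n-1$. Its \emph{vertices} are $x_j(\mathbf c)=\alpha(c_j)$ for $j<n$ and $x_n(\mathbf c)=\beta(c_{n-1})$. Its \emph{labels} are the indices of the curves containing the $c_j$. For $0\leq i\leq n$, define
\[
w_i(\mathbf c)=\prod_{j<i}p^-(c_j)\prod_{j\geq i}p^+(c_j).
\]
Summing successively from both ends of the chain gives
\begin{equation}\label{e:kraft}
\sum_{\mathbf c\,:\,x_i(\mathbf c)=x}w_i(\mathbf c)\leq1\qquad\text{for all }x\in\Sigma\text{ and }0\leq i\leq n.
\end{equation}

\subsection{A volume estimate}

Give $\Sigma$ a Riemannian metric, conformal in case (a), and let $\vol$ be its area or length measure. For a chain $\mathbf c$, let $N_\epsilon(\mathbf c)$ be the set of chains $\mathbf c'$ with the same labels such that $d(x_j(\mathbf c'),x_j(\mathbf c))<\epsilon$ for all $j$.

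\begin{lemma}\label{l:lelong}
For every sufficiently small $\epsilon>0$ there is $\kappa>0$ such that each chain $\mathbf c$, of any length $n$ and with no vertex in $Z$, satisfies
\[
\sum_{i=0}^n\int_\Sigma\#\{\mathbf c'\in N_\epsilon(\mathbf c):x_i(\mathbf c')=x\}\diff\vol(x)\geq\kappa.
\]
\end{lemma}

\begin{proof}
In case (b), the chains with the labels of $\mathbf c$ form a circle, which each $x_i$ maps homeomorphically onto $\Sigma$. Move along it from $\mathbf c$ until some vertex is first at distance $\epsilon$ from its initial position. That vertex has swept out an arc of length $\epsilon$, so we may take $\kappa=\epsilon$.

In case (a), give the factors of $\Sigma^{n+1}$, one after another, the original or the conjugate complex structure, switching at each label that belongs to a curve in $\Sigma\times\overline\Sigma$. The vertex sequences of chains with the labels of $\mathbf c$ then form an analytic set. Near the vertex sequence of $\mathbf c$ this set is a smooth curve, because no vertex lies in $Z$. So that point lies on an irreducible component of dimension one.

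For small $\epsilon$, every $\epsilon$-disc in $\Sigma$ carries a $2$-bi-Lipschitz holomorphic coordinate that vanishes at its centre and whose image contains $\{|z|<\epsilon/2\}$. Use these coordinates, conjugated where necessary, around the vertices of $\mathbf c$. Then $N_\epsilon(\mathbf c)$ contains an analytic subset of pure dimension one of the Euclidean ball of radius $\epsilon/2$ in $\C^{n+1}$, and this subset passes through the centre. By Lelong's inequality its area is at least $\pi\epsilon^2/4$, whatever the value of $n$. By Wirtinger's theorem, this area is the sum of the areas of the $n+1$ coordinate projections, counted with multiplicity. See \cite[Chapter~3]{Ch89} for both facts. The coordinates distort area by a factor of at most $4$, so we may take $\kappa=\pi\epsilon^2/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:curves}}

Fix $\delta>0$, and take $p^\pm$ from Lemma~\ref{l:weights}. Call a chain of length $n$ \emph{good} if its vertices lie in $X\smallsetminus Z$ and $w_i\geq\exp(-n(b+2\delta))$ on it for all $0\leq i\leq n$. Apply the ergodic theorem to the bounded functions $\log p^\pm(e_0)$. Almost surely, their Birkhoff sums of length $i\leq n$ differ from their means by $o(n)$, uniformly in $i$. Hence $e_0^{n-1}$ is good with probability tending to $1$.

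Let $\epsilon>0$ be so small that Lemma~\ref{l:lelong} applies, and that $\log p^\pm$ vary by at most $\delta$ between points of the same curve whose coordinates are $\epsilon$-close. If $\mathbf c$ is good, then $w_i\geq\exp(-n(b+3\delta))$ on $N_\epsilon(\mathbf c)$ for all $i$.

Let $\mathcal E_n$ be a maximal family of good chains whose vertex sequences are $2\epsilon$-separated in the maximum metric. The sets $N_\epsilon(\mathbf c)$, $\mathbf c\in\mathcal E_n$, are pairwise disjoint. Lemma~\ref{l:lelong} and \eqref{e:kraft} give
\[
\#\mathcal E_n\cdot\kappa\exp(-n(b+3\delta))\leq\sum_{i=0}^n\int_\Sigma\ \sum_{\mathbf c'\,:\,x_i(\mathbf c')=x}w_i(\mathbf c')\diff\vol(x)\leq(n+1)\vol(\Sigma).
\]
Therefore $\log\#\mathcal E_n\leq n(b+3\delta)+o(n)$.

We finish with the covering argument of Katok \cite{Ka80}. Let $\cA$ be a finite Borel partition of $X$ whose elements have $\mu$-null boundaries in $X$. Let $\tau(\epsilon)$ be the $\mu$-measure of the set of points whose $2\epsilon$-neighbourhood meets two elements of $\cA$. Then $\tau(\epsilon)\to0$ as $\epsilon\to0$. By maximality, there is an $\mathcal E_n$-valued random variable $\zeta$ whose vertices are $2\epsilon$-close to $\xi_0,\dots,\xi_n$ whenever $e_0^{n-1}$ is good. The element of $\cA$ containing $x_j(\zeta)$ equals $\cA_j$ except with probability at most $\tau(\epsilon)+o(1)$, uniformly in $j$. We apply Fano's inequality to each term on the right of
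\[
H(\cA_0^n)\leq\log\#\mathcal E_n+\sum_{j=0}^nH(\cA_j\mid\zeta).
\]
Writing $\tau=\tau(\epsilon)<\frac12$, we obtain
\[
h_\nu(\cA)\leq b+3\delta+\tau\log\#\cA-\tau\log\tau-(1-\tau)\log(1-\tau).
\]
Let $\epsilon\to0$ and then $\delta\to0$. Such partitions exist with arbitrarily small mesh, so $h_\nu\leq b$. This is \eqref{e:criterion}, and Proposition~\ref{p:criterion} completes the proof. \qed

\begin{rem}\label{r:noeq}
On the Riemann sphere, let $T(z)=\{z,-z\}$, and let $\phi(z,w)$ be minus the spherical distance from $z$ to $\{0,\infty\}$. Every $\nu\in\cM(T)$ has entropy at most $\log2$. The fair Bernoulli chains on $\{z,-z\}$ with $z\to0$ show that $P(T,\phi)=\log2$. An equilibrium state would have to be carried by $\{0,\infty\}$, where the entropy is zero. So the supremum in Theorem~\ref{t:curves} need not be attained.
\end{rem}

\end{document}
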